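\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Bn}{\mathbb B^n}
\newcommand{\cl}{\mathcal}
\newcommand{\Amap}{{\sf A}}
\newcommand{\Bmap}{{\sf B}}
\newcommand{\scp}[2]{\langle #1,\,#2\rangle}
\newcommand{\fn}[1]{\|#1\|_{\wedge}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\avg}{avg}

\title{Quantized Compressive Sensing with Random Convolutions:\\ Near-Optimal Error Decay without Dithering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
No method can estimate all $k$-sparse unit vectors from $m$ non-adaptive one-bit measurements with an error of smaller order than $k/m$. Gaussian sensing matrices reach this rate up to logarithms, but they are slow to apply and hard to realize in a sensor. The published guarantees for structured matrices decay no faster than $\sqrt{k/m}$ with a random dither. Without a dither, those for subsampled Gaussian convolutions decay like $(k/m)^{1/4}$ and require $k\lesssim\sqrt n$ in dimension $n$.

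We prove that a Gaussian convolution, sampled at \emph{any} fixed set of $m$ positions, reaches the rate $k/m$ up to logarithmic factors. The guarantee needs no dither, holds at every sparsity level, and is uniform over all signals. The decoder is normalized binary iterative hard thresholding, and it uses $O(\log m)$ fast Fourier transforms. For a uniform quantizer of resolution $\delta$ the rate is $\delta k/m$. These results follow from a universality theorem: for any bounded non-linearity, the empirical averages of a Gaussian convolution concentrate as well as those of a matrix with independent entries, simultaneously over all sparse signals. The loss is polylogarithmic in the dimension and in the Lipschitz constant of the non-linearity. With a random sign modulation, all results extend to unions of subspaces and low-rank matrices.
\end{abstract}

\section{Introduction}

Compressive sensing (CS) estimates a low-complexity signal $x\in\R^n$, such as a $k$-sparse vector, from $m$ linear measurements $\Phi x$. An actual sensor adds two constraints. The matrix $\Phi$ must be structured, and the measurements must be quantized. The simplest quantizers treat each measurement separately, as in
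\begin{equation}\label{eq:models}
y=\sign(\Phi x)\qquad\text{or}\qquad y=\cl Q(\Phi x+\xi),\quad \cl Q(t):=\delta\lfloor t/\delta\rfloor ,
\end{equation}
where $\xi$ is a known offset, or \emph{dither}.

Each constraint is well understood alone. Many structured matrices have the restricted isometry property (RIP) with $m$ nearly linear in $k$ \cite{RV,KMR}. For Gaussian matrices, iterative thresholding recovers $x$ from \eqref{eq:models} at the optimal rate $k/m$, up to logarithms \cite{MM,CY}. The question is what is lost when both constraints are imposed.

\paragraph{Quantization and structured matrices:}
Xu and Jacques \cite{XJ} showed that a random uniform dither makes every RIP matrix compatible with $\cl Q$. The projected back projection (PBP) then has error $(1+\delta)\sqrt{k/m}$, up to logarithms. They asked whether the error can be made proportional to $\delta$, whether quantized iterative hard thresholding (QIHT) converges, and whether the decay $1/m$ extends beyond Gaussian matrices.

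Less is known without a dither. Bernoulli and partial Fourier matrices then fail, since they map some distant sparse vectors to the same bits for every $m$ (see \cite{PV,XJ}). The main structured model that avoids this obstruction is the subsampled Gaussian convolution
\begin{equation}\label{eq:Phi}
\Phi x=(g*x)_\Omega,\qquad g\sim\cl N(0,I_n),\quad |\Omega|=m .
\end{equation}
Random convolutions arise in radar, Fourier optics and channel estimation \cite{Rom,KMR}. For random $\Omega$, Dirksen, Jung and Rauhut \cite{DJR} obtained a one-bit error of order $(k/m)^{1/4}$, provided that $k\lesssim\sqrt n$.

\paragraph{Main results:}
We show that the model \eqref{eq:Phi} loses only logarithmic factors. Fix any $\Omega$. With probability at least $1-2/n$, every $k$-sparse unit vector $x$ is recovered from $\sign(\Phi x)$, after $O(\log m)$ iterations of hard thresholding, with error
\[
\|x-\hat x\|\ \lesssim\ \frac{k\log^{15}n}{m}.
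\]
For the uniform quantizer, QIHT reaches the error $\delta k/m$ up to logarithms. A dither is needed only for signals of norm below $2\delta$, and it may be a deterministic ramp. The estimates tolerate adversarial bit errors (Theorem~\ref{thm:rec}). In particular, the three questions of \cite{XJ} have positive answers for Gaussian convolutions.

These bounds come from a statement that does not involve quantizers. Let $f_j:\R^r\to[0,1]$ be $K$-Lipschitz functions, with $K\ge2$, and put
\[
S(x_1,\dots,x_r):=\sum_{j\in\Omega}f_j\big((g*x_1)_j,\dots,(g*x_r)_j\big).
\]
Theorem~\ref{thm:main} shows that, with high probability and for all $k$-sparse $x_1,\dots,x_r$ in the unit ball,
\begin{equation}\label{eq:intro}
\big|\sqrt S-\sqrt{\E S}\big|\ \le\ C_r\sqrt k\,\log^5(nK).
\end{equation}
The mean $\E S$ is the same as for a matrix with independent Gaussian entries, and the factor $\sqrt k$ is necessary for such a matrix too. Two features of \eqref{eq:intro} matter for quantization. The constant $K$ enters only through its logarithm, so jumps can be smoothed at almost no cost. The square roots give \emph{relative} accuracy for events of probability as small as $k/m$, up to logarithms, such as the event that one measurement separates two nearby signals.

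\paragraph{Passing the square-root barrier:}
For a $k$-sparse unit vector, the map $g\mapsto g*x$ can have norm $\sqrt k$. Gaussian concentration for one signal then has an exponent of order $m/k$, and a union bound over $e^k$ signals requires $m\gtrsim k^2$.

However, the Fourier transform of a sparse signal can be described to accuracy $\lambda$ with about $k/\lambda^2$ bits. We therefore reveal the filter $g$ gradually, starting with the frequencies where the signal is largest. A stage at which the remaining amplitudes are at most $\lambda$ has Lipschitz constant $\lambda$, and its schedule depends on about $k/\lambda^2$ bits of the signal. Each stage then contributes a deviation of about $\sqrt k$. The part of $g$ that is still hidden smooths the functions $f_j$. Its contribution can become very small, as it does for a Dirac comb, so all amplitudes are measured relative to its covariance.

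\paragraph{Paper organization:}
Sec.~\ref{sec:related} discusses earlier work and Sec.~\ref{sec:prelim} introduces the tools. Sec.~\ref{sec:main} proves \eqref{eq:intro}. Sec.~\ref{sec:lpd} derives a two-point form of the limited projection distortion (LPD) property of \cite{XJ}, and Sec.~\ref{sec:decay} deduces the error decay. The covering estimates are in App.~\ref{app:cover}.

\paragraph{Conventions and notations:}
The norm $\|\cdot\|$ is Euclidean for vectors and is the operator norm for matrices. The Frobenius norm is $\|\cdot\|_F$, and Lipschitz constants of functions of matrices refer to it. The Euclidean unit ball is $\Bn$, and $\Sigma^n_k$ is the set of $k$-sparse vectors. A \emph{cone} is a set $\cl K$ closed under multiplication by all real numbers, and $\cl K^{+s}$ is the Minkowski sum of $s$ copies of $\cl K$. We set $\sign 0=1$. The constants $C,c>0$, and those implied by $\lesssim$, may change from line to line. They depend only on the number $r$ of signals in \eqref{eq:intro}, and $r\le3$ in all applications.

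\section{Related works}\label{sec:related}

Table~\ref{tab} lists the closest guarantees that hold for all sparse signals at once.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Work & Matrix & Quantizer & Error\\
\hline
\cite{MM,CY} & independent Gaussian rows & one-bit, no dither & $k/m$\\
\cite{CY} & independent sub-Gaussian rows & uniform, random dither & $\delta k/m$\\
\cite{XJ} & any RIP matrix & uniform, random dither & $(1+\delta)\sqrt{k/m}$\\
\cite{DM} & sub-Gaussian convolution, random $\Omega$ & one-bit, random dither & $\sqrt{k/m}$\\
\cite{DJR} & Gaussian convolution, random $\Omega$, $k\lesssim\sqrt n$ & one-bit, no dither & $(k/m)^{1/4}$\\
\hline
here & Gaussian convolution, any $\Omega$ & one-bit, no dither & $k/m$\\
here & Gaussian convolution, any $\Omega$ & uniform (see Sec.~\ref{sec:decay}) & $\delta k/m$\\
\hline
\end{tabular}
\caption{Errors of efficient decoders for $k$-sparse signals, up to logarithmic factors.}\label{tab}
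\end{table}

\paragraph{Independent rows:}
For one-bit measurements, the worst-case error is $\gtrsim k/m$ for every matrix and every decoder when $m\ge k\ge2$; see \cite{JLBB} and \cite[Thm.~1]{CY}. Binary iterative hard thresholding was proposed in \cite{JLBB}, and QIHT in \cite{JDV}. The normalized binary algorithm was analyzed in \cite{FJPY} and shown to be optimal by Matsumoto and Mazumdar \cite{MM}. Chen and Yuan \cite{CY} treated general quantizers and signal sets. These works deduce convergence from a ``restricted approximate invertibility condition''. We use the same reduction, and \eqref{eq:raic} below is such a condition. Their proofs of it rely on independent rows.

\paragraph{Structured matrices:}
The RIP of \eqref{eq:Phi} for arbitrary $\Omega$ is due to Krahmer, Mendelson and Rauhut \cite{KMR}, whose method is specific to quadratic forms. Dirksen and Mendelson \cite{DM} allow non-Gaussian filters and heavy pre-quantization noise, under which their rate is nearly optimal. We do not treat that setting. Circulant binary embeddings are studied in \cite{Oy,DS}, and a dithered double circulant embedding in \cite{DMS}. Recent analyses of randomized Hadamard transforms \cite{FIK,BKM} bound the expected quantization error for a given input. Noise-shaping quantizers decay faster than $1/m$ with structured matrices \cite{FKS,HS}, but they use memory across measurements.

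\paragraph{Origins of the method:}
The covering bound for sparse vectors is Maurey's, as used by Rudelson and Vershynin \cite{RV}. Matching Fourier amplitudes with description lengths is familiar from RIP proofs such as \cite{HR}, and nested partitions are standard in chaining \cite{Tal}. Revealing a Gaussian vector at direction-dependent speeds is in the spirit of stochastic localization \cite{El}. Alternating whitening with the damping of outliers resembles \cite{DV}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Random convolutions}

Let $G$ be an abelian group of order $n\ge2$, and identify $\R^n$ with $\R^G$. For $Y\in\R^{n\times r}$ with rows $Y_a$, for $\zeta\in\R^n$ and for a character $\chi$ of $G$, put
\[
(\zeta*Y)_j:=\sum_{a\in G}\zeta_{j-a}Y_a,\qquad \widehat Y(\chi):=\sum_{a\in G}\overline{\chi(a)}\,Y_a,\qquad \fn Y:=\max_\chi\|\widehat Y(\chi)\| .
\]
With $\avg$ the average over the $n$ characters, we have $\|Y\|_F^2=\avg\|\widehat Y\|^2$ and $\widehat{\zeta*Y}=\widehat\zeta\,\widehat Y$.

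The matrix $\Phi$ is given by \eqref{eq:Phi} for a fixed $\Omega\subset G$. Cyclic groups give partial circulant matrices, and Toeplitz matrices after zero padding. Products of cyclic groups give multidimensional convolutions. A bank of $p$ independent filters corresponds to the group $G\times\mathbb Z_p$, with signals supported on $G\times\{0\}$.

A \emph{weight} is a function $u$ from the characters to $[0,1]$ such that $u(\bar\chi)=u(\chi)$. It defines the real positive semidefinite $r\times r$ matrix
\[
\Gamma_u(Y):=\avg\big(u\,\widehat Y^*\widehat Y\big),\qquad\text{with}\quad \Gamma_1(Y)=Y^\top Y .
\]
Let $P_\chi$ be the orthogonal projector of $\R^n$ onto the span of $\mathrm{Re}\,\chi$ and $\mathrm{Im}\,\chi$. A random vector $\zeta$ has \emph{spectrum} $u$ if it is distributed as $\sum\sqrt{u(\chi)}\,P_\chi g'$, where $g'\sim\cl N(0,I_n)$ and the sum has one term for each set $\{\chi,\bar\chi\}$. Parseval's identity gives two facts about such a vector.
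\begin{itemize}
\item[(F1)] Every row of $\zeta*Y$ has law $\cl N(0,\Gamma_u(Y))$.
\item[(F2)] The map $g'\mapsto\zeta*Y$ has Lipschitz constant at most $\max_\chi\sqrt{u(\chi)}\,\|\widehat Y(\chi)\|\le\fn Y$.
\end{itemize}

We use Gaussian concentration in its usual form \cite{BLM}. A $\Lambda$-Lipschitz function of $g'$ has variance at most $\Lambda^2$, and it lies within $\Lambda\sqrt{2t}$ of its mean with probability at least $1-2e^{-t}$.

For $B\in\R^{n\times r}$, let $[B]_\tau$ be obtained by projecting each row onto the ball of radius $\tau$, and let $e_\tau(B):=\|B-[B]_\tau\|_F$. Both maps are $1$-Lipschitz. The inequality $\E e_\tau(B)^2\le\sum_j\E\|B_j\|^21_{\{\|B_j\|>\tau\}}$ and the Gaussian tail bound give a third fact.
\begin{itemize}
\item[(F3)] Let $L\ge\max(1,\log n)$. If each row of $B$ is a centered Gaussian vector with $\E\|B_j\|^2\le\sigma^2$, then $\E e_\tau(B)\le\sigma e^{-L}$ for $\tau=C\sigma\sqrt L$.
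\end{itemize}

\subsection{Characterization of low-complexity sets}

\begin{definition}[Spectral dimension]\label{def:dim}
Let $d\ge1$. A cone $\cl K\subset\R^n$ has spectral dimension at most $d$ if, for every $\alpha>0$, the set $\cl K\cap\Bn$ can be partitioned into at most $\exp(d/\alpha^2)$ sets of $\fn\cdot$-diameter at most $\alpha$.
\end{definition}

This property passes to subcones. For $\alpha=\sqrt{2d}$ there is only one piece, and it contains $0$. Hence
\begin{equation}\label{eq:radius}
\fn x\le\sqrt{2d}\,\|x\|,\qquad x\in\cl K .
\end{equation}

\begin{proposition}\label{prop:dim}
(i) The cone $\Sigma^n_k$ has spectral dimension at most $Ck\log^2n$.

(ii) Let $s\ge1$, and let $\cl K$ be a cone such that $\cl K\cap\Bn$ contains a Euclidean $\alpha$-net of size at most $(3/\alpha)^s$ for every $\alpha\in(0,1]$. Let $D$ be a diagonal matrix of independent random signs. With probability at least $1-1/n$, the cone $D\cl K$ has spectral dimension at most $Cs\log^5n$.
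\end{proposition}

The proof is in App.~\ref{app:cover}. By (i) with $k=n$, we may always assume that $d\lesssim n^3$. Part (ii) covers the structured sets of \cite{XJ}. A union of $N$ subspaces of dimension $k$ has $s\lesssim k+\log N$, and the $n_1\times n_2$ matrices of rank at most $k$ have $s\lesssim k(n_1+n_2)$ \cite{CP}. In both cases the same bound holds, up to a constant, for each fixed multiple of the cone.

\subsection{Iterated projected back projection}

Let $\cl K\ne\{0\}$ be a closed cone and let $\cl P_{\cl K}(a)$ be a point of $\cl K$ nearest to $a$. Let $\cl P^\circ_{\cl K}(a)$ be this point divided by its norm, or any unit vector of $\cl K$ if the point is zero. Given a quantized mapping $\Amap:\R^n\to\R^m$ and observations $y$, we study the iteration
\begin{equation}\label{eq:iter}
x^{(t+1)}=\cl P\big(x^{(t)}+\tfrac1m\Phi^\top(y-\Amap(x^{(t)}))\big),\qquad \cl P\in\{\cl P_{\cl K},\cl P^\circ_{\cl K}\}.
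\end{equation}
For sparse signals this is QIHT, or normalized binary iterative hard thresholding. One step costs two convolutions and one projection. The next lemma is standard.

\begin{lemma}\label{lem:proj}
Let $x\in\cl K$, with $\|x\|=1$ if $\cl P=\cl P^\circ_{\cl K}$. Then $\|\cl P(a)-x\|\le4\sup_{v\in\cl K^{+2}\cap\Bn}\scp{a-x}{v}$ for all $a\in\R^n$.
\end{lemma}
\begin{proof}
Let $p=\cl P_{\cl K}(a)$. Expanding $\|p-a\|^2\le\|x-a\|^2$ gives $\|p-x\|^2\le2\scp{a-x}{p-x}$. This proves the bound for $p$ with the constant $2$. Normalization moves $p$ by $|1-\|p\||\le\|p-x\|$.
\end{proof}

\section{Gaussian behavior of a random convolution}\label{sec:main}

\begin{theorem}[Universality]\label{thm:main}
Let $r\ge1$, $K\ge2$ and $\Omega\subset G$. Let $\cl K$ be a cone such that $\cl K^{+2r}$ has spectral dimension at most $d$, and let $\cl X$ be the set of $n\times r$ matrices with columns in $\cl K\cap\Bn$. Given $K$-Lipschitz functions $f_j:\R^r\to[0,1]$, $j\in\Omega$, put
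\[
S(X):=\sum_{j\in\Omega}f_j\big((g*X)_j\big),\qquad g\sim\cl N(0,I_n).
\]
Then, with probability at least $1-1/(nK)$,
\[
\sup_{X\in\cl X}\Big|\sqrt{S(X)}-\sqrt{\E S(X)}\Big|\ \le\ C_r\sqrt d\,\log^4(nK).
\]
\end{theorem}

With Prop.~\ref{prop:dim}(i), this gives \eqref{eq:intro}.

\begin{remark}
The factor $\sqrt k$ in \eqref{eq:intro} cannot be reduced for any matrix with $m\ge k$ standard Gaussian rows, independent or not. Take $r=1$ and $f_j(t)=\max(0,1-n|t|)$. Then $\E S\le1$ on unit vectors, while some $k$-sparse unit vector is orthogonal to $k-1$ rows and has $S\ge k-1$.
\end{remark}

Throughout this section, $\eta:=1/(nK)$ and $L:=\log(nK)\ge1$. We first smooth $\sqrt S$. We then build a deterministic schedule for revealing $g$, and finally bound the effect of each stage.

\subsection{A smoothed square root}

For a positive semidefinite $r\times r$ matrix $\Sigma$ and for $A\in\R^{n\times r}$, define
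\[
R_\Sigma(A):=\Big(1+\sum_{j\in\Omega}\E f_j\big(A_j+\gamma\Sigma^{1/2}\big)\Big)^{1/2},
\]
where $\gamma$ is a standard Gaussian row vector. By (F1),
\begin{equation}\label{eq:ends}
R_0(g*X)^2=1+S(X),\qquad R_{X^\top X}(0)^2=1+\E S(X).
\end{equation}

\begin{lemma}\label{lem:R}
(i) If $\|\Sigma-\Sigma'\|\le4\eta^2$, then $|R_\Sigma(A)-R_{\Sigma'}(A)|\le2\sqrt r$ for all $A$.

(ii) Let $\Sigma$ be positive definite and put $R(A):=R_\Sigma(A\Sigma^{1/2})$. Then $R$ is $\frac12$-Lipschitz. If all rows of $B$ have norm at most $\tau$, then $A\mapsto R(A+B)-R(A)$ is $\tau\sqrt{2\log n}$-Lipschitz.
\end{lemma}
\begin{proof}
(i) We have $\|\Sigma^{1/2}-\Sigma'^{1/2}\|\le\|\Sigma-\Sigma'\|^{1/2}\le2\eta$. The squares of the two quantities thus differ by at most $nK\cdot2\eta\sqrt r=2\sqrt r$, and both quantities are at least $1$.

(ii) Write $R(A)^2=1+\sum_jh_j(A_j)$, where $h_j(y)=\E\tilde f_j(y+\gamma)$ and $\tilde f_j(y)=f_j(y\Sigma^{1/2})\in[0,1]$. For a unit vector $e$,
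\[
\partial_eh_j(y)=\E\,\tilde f_j(y+\gamma)\scp\gamma e,\qquad \partial_e^2h_j(y)=\E\,\tilde f_j(y+\gamma)(\scp\gamma e^2-1).
\]
Put $T=\sqrt{2\log n}\ge1$. Then
\[
\|\nabla h_j\|\le\sqrt{h_j},\qquad\|\nabla^2h_j\|\le\sqrt{2h_j},\qquad\|\nabla h_j\|\le Th_j+1/n .
\]
The first two bounds follow from Cauchy--Schwarz and $\tilde f_j^2\le\tilde f_j$. The third follows by splitting the expectation at $|\scp\gamma e|=T$.

Hence $\nabla R=(\nabla h_j)_j/(2R)$ has norm at most $\frac12$, and $\sum_j\|\nabla h_j\|\le TR^2$. The derivative of $\nabla R$ in the direction $B$ is
\[
\frac{(\nabla^2h_j\,B_j)_j}{2R}-\frac{(\nabla h_j)_j}{4R^3}\sum_i\scp{\nabla h_i}{B_i}.
\]
Its norm is at most $\tau/\sqrt2+\tau T/4\le\tau T$. Integrating along a segment gives $\|\nabla R(A+B)-\nabla R(A)\|_F\le\tau T$.
\end{proof}

\subsection{A schedule for revealing the filter}

We build nested partitions of $\cl X$, whose elements we call cells. Each cell carries a weight $w$, a positive definite matrix $\Sigma$ and a number $\lambda>0$. The value $w(\chi)$ is the fraction of the variance of $g$ that is still hidden at frequency $\chi$. The matrix $\Sigma$ approximates the hidden covariance of one measurement, plus the floor $\eta^2I$. The number $\lambda$ bounds the hidden Fourier amplitudes relative to $\Sigma$.

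\begin{lemma}\label{lem:tree}
There are an integer $1\le J\lesssim L$ and nested finite partitions of $\cl X$, of depths $0,\dots,J$, with the following properties. Put $\theta:=\eta^2/(2J+2)$. For every cell of depth $l$ with data $(w,\Sigma,\lambda)$, and for all $X,\tilde X$ in this cell:
\begin{itemize}
\item[(a)] $\|\Sigma-\Gamma_w(X)-\eta^2I\|\le(l+1)\theta$;
\item[(b)] $w(\chi)\|\widehat X(\chi)\Sigma^{-1/2}\|^2\le\lambda^2$ for all $\chi$;
\item[(c)] $w$ takes values in $\{1,\frac12,\dots,2^{-l}\}$, and $\avg1_{\{w<1\}}\le4rl/\lambda^2$;
\item[(d)] $\|(X-\tilde X)\Sigma^{-1/2}\|_F^2\le8r(l+1)$.
\end{itemize}
There are at most $e^{CL}$ cells of depth $0$, and they have $w\equiv1$ and $\lambda^2=2rd$. Cells of depth $J$ have $\lambda\le\eta$. A cell of depth $l<J$ has at most $\exp(CdL/\lambda^2)$ children. Each child, with data $(w',\Sigma',\lambda')$, satisfies
\begin{equation}\label{eq:child}
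\tfrac12w\le w'\le w,\quad\tfrac12\Sigma\preceq\Sigma'\preceq\Sigma,\quad\tfrac12\lambda^2\le\lambda'^2\le\lambda^2,\quad\fn{(X-\tilde X)\Sigma^{-1/2}}\le\tfrac\lambda5
\end{equation}
for all $X,\tilde X$ in the child.
\end{lemma}

\begin{proof}
We take $J=\lceil CL\rceil$, with $C$ fixed at the end. Property (a) implies
\begin{equation}\label{eq:sandwich}
\Gamma_w(X)+\tfrac12\eta^2I\preceq\Sigma\preceq\Gamma_w(X)+2\eta^2I,
\end{equation}
and therefore
\begin{equation}\label{eq:trace}
\avg\big(w\|\widehat X\Sigma^{-1/2}\|^2\big)=\tr\big(\Sigma^{-1}\Gamma_w(X)\big)\le r .
\end{equation}
For any weight $u$, the entries of $\Gamma_u(X)$ lie in $[-1,1]$. So any subset of $\cl X$ splits into at most $(C/\theta)^{r^2}\le e^{CL}$ classes, on each of which $\Gamma_u$ varies by at most $\theta$ in norm.

\emph{Depth $0$.} Split $\cl X$ in this way for $u\equiv1$. In each class pick an element $Z$, and set $w\equiv1$, $\Sigma=Z^\top Z+\eta^2I$ and $\lambda^2=2rd$. Then (a) and (c) hold, and (d) follows from \eqref{eq:trace}. The columns of $X\Sigma^{-1/2}$ lie in $\cl K^{+r}$, so (b) follows from \eqref{eq:radius} and \eqref{eq:trace}.

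\emph{Construction of the children.} Consider a cell of depth $l<J$ and fix $\tilde X$ in it. As $X$ ranges over the cell, the columns of $(X-\tilde X)\Sigma^{-1/2}$ lie in $\cl K^{+2r}$, and by (d) they have norm $\lesssim\sqrt L$. Applying Def.~\ref{def:dim} to each column splits the cell into at most $\exp(CdL/\lambda^2)$ pieces that satisfy the last inequality of \eqref{eq:child}. In each piece pick an element $Z_0$ and set
\[
E:=\big\{\chi:\ w(\chi)\|\widehat Z_0(\chi)\Sigma^{-1/2}\|^2>\lambda^2/4\big\},\qquad w':=(1-\tfrac121_E)\,w .
\]
The set $E$ is closed under conjugation, so $w'$ is a weight.

Split each piece into at most $e^{CL}$ classes on which $\Gamma_{w-w'}$ varies by at most $\theta$. These classes are the children. Their number is as claimed because $\lambda^2\le2rd$. In each child pick an element $Z$ and set
\[
\Sigma':=\Sigma-\Gamma_{w-w'}(Z),\qquad\lambda'^2:=\frac{\lambda^2}{2\mu},
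\]
where $\mu$ is the smallest eigenvalue of $\Sigma^{-1/2}\Sigma'\Sigma^{-1/2}$. Since $\Gamma_{w-w'}(Z)\preceq\frac12\Gamma_w(Z)\preceq\frac12\Sigma$, all eigenvalues of this matrix lie in $[\frac12,1]$. This proves \eqref{eq:child}.

\emph{Properties of a child.} Property (a) follows from the identity
\[
\Sigma'-\Gamma_{w'}(X)=\Sigma-\Gamma_w(X)+\Gamma_{w-w'}(X)-\Gamma_{w-w'}(Z).
\]
For (b), we claim that $w'\|\widehat X\Sigma^{-1/2}\|^2\le\lambda^2/2$ at every frequency. On $E$ the weight has been halved. Off $E$, comparison with $Z_0$ gives the bound $(\lambda/2+\lambda/5)^2\le\lambda^2/2$. As $\Sigma'^{-1}\preceq\mu^{-1}\Sigma^{-1}$, property (b) follows.

By \eqref{eq:trace} and Markov's inequality, $\avg1_E\le4r/\lambda^2$. Together with $\lambda'\le\lambda$, this gives (c). For (d), we split Parseval's identity between $\{w<1\}$ and $\{w=1\}$:
\[
\|(X-\tilde X)\Sigma^{-1/2}\|_F^2\le\frac{4rl}{\lambda^2}\cdot\frac{\lambda^2}{25}+4r .
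\]
Replacing $\Sigma$ by $\Sigma'$ at most doubles the left side.

\emph{Termination.} We have $\det\Sigma'\le\mu\det\Sigma$. Hence the product $\lambda^2\det\Sigma$ is at least halved at each step. At depth $0$ it is at most $2rd(r+1)^r\lesssim n^3$, while $\det\Sigma\ge(\eta^2/2)^r$ at every depth by \eqref{eq:sandwich}. So $\lambda\le\eta$ at depth $J$ if $C$ is large enough.
\end{proof}

\subsection{Analysis of one stage}

Write $g=W(1)$, where $W$ is a standard Brownian motion in $\R^n$. For a weight $w$, the revealed part of the filter is
\[
g^w:=\sum P_\chi W\big(1-w(\chi)\big),
\]
again with one term for each set $\{\chi,\bar\chi\}$. The processes $P_\chi W$ in this sum are independent. Thus $g^w$ has spectrum $1-w$. For $w'\le w$, the increment $g^{w'}-g^w$ has spectrum $w-w'$ and is independent of $g^w$. Note that the weights in Lemma~\ref{lem:tree} are not random.

\begin{lemma}\label{lem:step}
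Let $\cl C'$ be a cell with data $(w',\Sigma',\lambda')$ whose parent has data $(w,\Sigma,\lambda)$. For $t\ge1$, with probability at least $1-e^{-t}$,
\[
\sup_{X\in\cl C'}\big|R_{\Sigma'}(g^{w'}*X)-R_\Sigma(g^w*X)\big|\ \lesssim\ L^{3/2}\lambda\sqrt t+\sqrt d\,L^3 .
\]
\end{lemma}

\begin{proof}
Let $\E'$ denote expectation over $\zeta:=g^{w'}-g^w$, with $g^w$ fixed. We represent $\zeta$ through a standard Gaussian vector $g'$, as in (F2). Put $R(A):=R_{\Sigma'}(A\Sigma'^{1/2})$ and $\cl Y:=\{X\Sigma'^{-1/2}:X\in\cl C'\}$, and define
\[
V(Y):=R(g^{w'}*Y)-\E'R(g^{w'}*Y),\qquad Y\in\cl Y .
\]
By (b) for the parent and by \eqref{eq:child}, we have $(w-w')\|\widehat Y\|^2\le\lambda^2$ for $Y\in\cl Y$. Therefore
\begin{equation}\label{eq:lipA}
g'\mapsto g^{w'}*Y\quad\text{is $\lambda$-Lipschitz.}
\end{equation}

\emph{Step 1: the conditional mean.} Let $Y=X\Sigma'^{-1/2}$. By (F1),
\[
\E'R(g^{w'}*Y)^2=R_{\Sigma''}(g^w*X)^2,\qquad\Sigma'':=\Sigma'+\Gamma_{w-w'}(X).
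\]
Property (a) for the parent and the child gives $\|\Sigma''-\Sigma\|\le\eta^2$. By \eqref{eq:lipA}, the conditional variance of $R(g^{w'}*Y)$ is at most $\lambda^2$. Lemma~\ref{lem:R}(i) now gives
\[
|\E'R(g^{w'}*Y)-R_\Sigma(g^w*X)|\le\lambda+2\sqrt r .
\]
It remains to bound $\sup_{\cl Y}|V|$.

\emph{Step 2: one increment.} Fix $Y,\tilde Y\in\cl Y$ with $\fn{\tilde Y-Y}\le\alpha\le2\lambda$. Put $A=g^{w'}*Y$ and $B=g^{w'}*(\tilde Y-Y)$. The spectrum of $g^{w'}$ is supported on $\{w'<1\}$. So (F1) and (c) give
\[
\E\|B_j\|^2\le\alpha^2\avg1_{\{w'<1\}}\lesssim L\alpha^2/\lambda^2 .
\]
By (F3), $\E e_\tau(B)\lesssim1$ for $\tau:=CL\alpha/\lambda$. By (F2), each of $e_\tau(B)$ and $\E'e_\tau(B)$ is an $\alpha$-Lipschitz function of a standard Gaussian vector, and both have mean $\E e_\tau(B)$.

Now consider the clipped increment
\[
\Psi:=R(A+[B]_\tau)-R(A).
\]
By Lemma~\ref{lem:R}(ii), it is $\tau\sqrt{2L}$-Lipschitz in $A$ and $\frac12$-Lipschitz in $B$. For fixed $g^w$, it is therefore a Lipschitz function of $g'$ with constant
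\[
\tau\sqrt{2L}\,\lambda+\alpha/2\ \lesssim\ L^{3/2}\alpha .
\]
The factor $\lambda$ has cancelled. This is the purpose of keeping the set $\{w'<1\}$ small. Since
\[
|V(\tilde Y)-V(Y)|\le|\Psi-\E'\Psi|+\tfrac12e_\tau(B)+\tfrac12\E'e_\tau(B),
\]
Gaussian concentration shows that, with probability at least $1-6e^{-s}$,
\begin{equation}\label{eq:link}
|V(\tilde Y)-V(Y)|\lesssim1+L^{3/2}\alpha\sqrt s .
\end{equation}

\emph{Step 3: chaining.} Let $\alpha_i=2^{-i}\lambda$, and let $i_*\ge0$ be the first index with $\alpha_{i_*}\le n^{-1/2}$. Then $i_*\lesssim L$. By (d) for the child and Def.~\ref{def:dim}, the set $\cl Y$ has $\alpha_i$-nets $\cl Y_i\subset\cl Y$ in the norm $\fn\cdot$ with $\log|\cl Y_i|\lesssim dL/\alpha_i^2$. By \eqref{eq:child} we may take $\cl Y_0$ to be a single point $Y_0$.

For $1\le i\le i_*$, apply \eqref{eq:link} to all pairs in $\cl Y_{i-1}\times\cl Y_i$ at distance at most $3\alpha_i$, with $s=t+CdL/\alpha_i^2$. Since $d/\alpha_i^2\ge4^i/(2r)$, the total failure probability is at most $e^{-t}/2$ for large $C$. For $Y\in\cl Y$, let $Y_i$ be a nearest point of $\cl Y_i$. Summing the increments gives
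\[
|V(Y_{i_*})-V(Y_0)|\lesssim\sum_{i=1}^{i_*}L^{3/2}\big(\alpha_i\sqrt t+\sqrt{dL}\big)\lesssim L^{3/2}\lambda\sqrt t+\sqrt d\,L^3 .
\]

Outside a further event of probability $e^{-t}/2$, we have $|V(Y_0)|\lesssim\lambda\sqrt t$ by \eqref{eq:lipA}, and also $\|g^w\|+\|g^{w'}\|\lesssim\sqrt n+\sqrt t$. Since $\E'\|g^{w'}\|\le\|g^w\|+\sqrt n$,
\[
|V(Y)-V(Y_{i_*})|\le\alpha_{i_*}\big(\|g^{w'}\|+\E'\|g^{w'}\|\big)\lesssim1+\lambda\sqrt t .
\]
Adding the three bounds completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Divide a unit mass equally among the cells of depth $0$, and divide the mass of each cell equally among its children. Let $\pi(\cl C')$ be the mass of a cell $\cl C'$ whose parent has parameter $\lambda$. All earlier ancestors have parameter at least $\lambda$, and $\lambda^2\le2rd$. Hence
\[
t(\cl C'):=\log\frac{2J}{\eta\,\pi(\cl C')}\ \lesssim\ \frac{dL^2}{\lambda^2}.
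\]
Apply Lemma~\ref{lem:step} with $t=t(\cl C')$ to every cell of positive depth. The masses at each depth sum to $1$. So with probability at least $1-\eta/2$, all the suprema in that lemma are $\lesssim\sqrt d\,L^3$.

Next, the variable
\[
U:=\sum_{i=0}^J2^i\|W(1)-W(1-2^{-i})\|^2
\]
has mean $(J+1)n$. Thus $U\le2(J+1)n/\eta$ with probability at least $1-\eta/2$. Assume that both events occur.

Let $X\in\cl X$. Let $\Sigma_0$ be the matrix of its cell of depth $0$, and let $(w,\Sigma,\lambda)$ be the data of its cell of depth $J$. Nothing is revealed at depth $0$, so summing the $J$ stages gives
\begin{equation}\label{eq:tele}
|R_\Sigma(g^w*X)-R_{\Sigma_0}(0)|\lesssim\sqrt d\,L^4 .
\end{equation}
By \eqref{eq:sandwich} and Lemma~\ref{lem:R}(i), $R_{\Sigma_0}(0)$ is within $2\sqrt r$ of $R_{X^\top X}(0)$.

For the other term, group the frequencies by the value of $w$ and use (b) with $\lambda\le\eta$:
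\[
\|(g-g^w)*X\Sigma^{-1/2}\|_F^2\le\lambda^2U\le2(J+1)n\eta\lesssim L .
\]
By Lemma~\ref{lem:R}(ii), $R_\Sigma(g^w*X)$ is within $C\sqrt L$ of $R_\Sigma(g*X)$. Property (b) also gives $\tr(\Sigma^{-1}\Gamma_w(X))\le\lambda^2\le\frac12$, so $\Gamma_w(X)\preceq\frac12\Sigma$. Then \eqref{eq:sandwich} gives $\Sigma\preceq4\eta^2I$, and $R_\Sigma(g*X)$ is within $2\sqrt r$ of $R_0(g*X)$. The theorem now follows from \eqref{eq:ends} and \eqref{eq:tele}.
\end{proof}

\section{A two-point LPD for quantized convolutions}\label{sec:lpd}

The LPD of \cite{XJ} compares $\frac1m\scp{\Amap(x)}{\Phi v}$ with its unquantized value, with an error of order $\sqrt{k/m}$. To go below this level, we study the difference $\Amap(z)-\Amap(x)$ and prove a bound that shrinks as $z$ approaches $x$.

Let $\delta>0$, and let $q_j:\R\to\R$, $j\in\Omega$, be fixed functions such that
\begin{equation}\label{eq:q}
0\le q_j(t)-q_j(t')\le t-t'+\delta\qquad\text{for all }t\ge t'.
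\end{equation}
The quantized mapping is $\Amap(x):=(q_j((\Phi x)_j))_{j\in\Omega}$. From now on, $\cl K$ is a closed cone such that $\cl K^{+12}$ has spectral dimension at most $d$, and we set
\begin{equation}\label{eq:par}
\eta:=\frac{\min(\delta,1)}{4n},\qquad L:=\log\frac1\eta,\qquad\epsilon:=\frac{dL^{13}}m .
\end{equation}

We first bound the large measurements. Estimates of this kind appear in \cite{DM,DMS}.

\begin{lemma}\label{lem:spread}
For $T:=CL^{3/2}$, with probability at least $1-\eta$, every $v\in\cl K^{+2}$ satisfies
\[
\sum_{j\in G}(g*v)_j^2\,1_{\{|(g*v)_j|>T\|v\|\}}\lesssim dL^2\|v\|^2 .
\]
\end{lemma}
\begin{proof}
Let $\|v\|=1$ and $\alpha_i=2^{-i}\sqrt{2d}$, and choose $i_*\lesssim L$ with $\alpha_{i_*}\le n^{-1/2}$. Take $\alpha_i$-nets of $\cl K^{+2}\cap\Bn$ in $\fn\cdot$, contained in this set and of size at most $\exp(d/\alpha_i^2)$. Let $v_i$ be the approximation of $v$ in the $i$th net, with $v_0=0$.

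Each link $\Delta=v_i-v_{i-1}$ has $\|\Delta\|\le2$ and $\fn\Delta\le3\alpha_i$. Put $\tau=C\sqrt L$. By (F1)--(F3), concentration and a union bound, the following holds with probability at least $1-e^{-L}$: all possible links satisfy
\[
e_\tau(g*\Delta)\lesssim1+\alpha_i\sqrt{L+d/\alpha_i^2},
\]
and $\|g\|\lesssim\sqrt{nL}$. The last bound gives $\|g*(v-v_{i_*})\|\lesssim\sqrt L$.

Summing over the links, $g*v$ lies within Euclidean distance $C\sqrt d\,L$ of the cube $[-T/2,T/2]^n$. An entry of modulus above $T$ has modulus at most twice its distance to $[-T/2,T/2]$.
\end{proof}

Let $\bar q:=\frac1m\sum_jq_j$ and $\varphi\sim\cl N(0,I_n)$. The result is stated with three Gaussian averages:
\begin{align*}
\Bmap(x)&:=\E\,\bar q(\scp\varphi x)\,\varphi,\\
\kappa(x,z)&:=\E\,|\bar q(\scp\varphi z)-\bar q(\scp\varphi x)|,\\
\beta(x)&:=\E\,[\bar q(\scp\varphi x+\eta)-\bar q(\scp\varphi x-\eta)].
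\end{align*}
Here $\Bmap$ is the mean back projection and $\kappa$ is the mean distance between the observations of two signals. The term $\beta$ accounts for measurements within $\eta$ of a jump, and will be negligible.

\begin{proposition}[Two-point LPD]\label{prop:lpd}
With probability at least $1-1/n$, for all $x,z\in\cl K\cap2\Bn$ and $v\in\cl K^{+2}\cap\Bn$, and with $\rho:=\|z-x\|$,
\begin{multline*}
\big|\tfrac1m\scp{\Amap(z)-\Amap(x)}{\Phi v}-\scp{\Bmap(z)-\Bmap(x)}v\big|\\
\lesssim\ \sqrt{\epsilon\,(\delta+\rho)\,\kappa(x,z)}+\epsilon\,(\delta+\rho)+L^{3/2}\big(\beta(x)+\beta(z)\big).
\end{multline*}
\end{proposition}

\begin{proof}
Functions on $\R^3$ indexed by $j$ will be evaluated at $((\Phi x)_j,(\Phi z)_j,(\Phi v)_j)$. Suppose that $|F_j|\le H$ and that $F_j/H$ is $(C/\eta)$-Lipschitz. Apply Theorem~\ref{thm:main} to the cone $\cl K^{+2}$, the columns $(x/2,z/2,v)$, and the positive and negative parts of $F_j/H$ with rescaled arguments. Uniformly in $x,z,v$, this gives
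\begin{equation}\label{eq:bern}
\Big|\sum_j(F_j-\E F_j)\Big|\lesssim\Big(dL^8H\sum_j\E|F_j|\Big)^{1/2}+dL^8H .
\end{equation}
We use \eqref{eq:bern} for $O(L)$ fixed families. If $K$ is a large multiple of $1/\eta$, all these bounds and Lemma~\ref{lem:spread} hold together with probability at least $1-1/n$.

\emph{Smoothing.} Let $\tilde q_j(t):=\eta^{-1}\int_t^{t+\eta}q_j$ and $b_j(t):=\tilde q_j(t)-\tilde q_j(t-\eta)$. The function $\tilde q_j$ satisfies \eqref{eq:q} and is $(2\delta/\eta)$-Lipschitz. Moreover,
\[
0\le\tilde q_j(t)-q_j(t)\le b_j(t)\le q_j(t+\eta)-q_j(t-\eta)\le2\delta .
\]
By \eqref{eq:bern} with $H=2\delta$,
\begin{equation}\label{eq:b}
\sum_jb_j((\Phi x)_j)\lesssim m\beta(x)+dL^8\delta,
\end{equation}
and the same holds for $z$.

\emph{Clipping.} Let $M$ be the smallest number of the form $2^i\delta$ with $M\ge\delta+T\rho$. Since $\rho\le4$, it takes $O(L)$ possible values. Define
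\[
F^0_j(t):=\big(q_j(t_2)-q_j(t_1)\big)\,t_3,\qquad F_j(t):=[\tilde q_j(t_2)-\tilde q_j(t_1)]_M\,[t_3]_T .
\]
The quantity to be bounded is $\frac1m|\sum_j(F_j^0-\E F_j^0)|$.

Let $h=z-x$, and let $\cl I$ be the set of $j\in\Omega$ with $|(\Phi h)_j|>T\rho$ or $|(\Phi v)_j|>T$. For $j\notin\cl I$ neither clipping is active, so
\[
|F_j^0-F_j|\le T\big(b_j((\Phi x)_j)+b_j((\Phi z)_j)\big).
\]
For every $j$, both $|F^0_j|$ and $|F_j|$ are at most $(|(\Phi h)_j|+\delta)|(\Phi v)_j|$. Lemma~\ref{lem:spread} gives $|\cl I|T^2\lesssim dL^2$. Hence $\|(\Phi v)_{\cl I}\|^2\lesssim dL^2$ and $\|(\Phi h)_{\cl I}\|^2\lesssim dL^2\rho^2$. By Cauchy--Schwarz, the indices in $\cl I$ contribute $\lesssim dL^2(\delta+\rho)$. With \eqref{eq:b}, we obtain
\[
\frac1m\sum_j|F_j^0-F_j|\lesssim\epsilon(\delta+\rho)+T\big(\beta(x)+\beta(z)\big).
\]
The same bound holds for $\frac1m\sum_j\E|F_j^0-F_j|$. This follows from the same pointwise inequalities and Cauchy--Schwarz, since $\mathbb P[j\in\cl I]\le4e^{-T^2/2}\lesssim n^{-2}$.

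\emph{Main term.} All $q_j$ are nondecreasing, so $\sum_j|q_j(t)-q_j(t')|=m|\bar q(t)-\bar q(t')|$. Every row of $\Phi$ has the law of $\varphi$, and therefore
\[
\sum_j\E|F_j|\le Tm\big(\kappa(x,z)+\beta(x)+\beta(z)\big).
\]
Apply \eqref{eq:bern} with $H=MT\lesssim T^2(\delta+\rho)$. As $dL^8T^3\lesssim\epsilon m$, we get
\[
\frac1m\Big|\sum_j(F_j-\E F_j)\Big|\lesssim\sqrt{\epsilon(\delta+\rho)\big(\kappa(x,z)+\beta(x)+\beta(z)\big)}+\epsilon(\delta+\rho).
\]
The inequality $\sqrt{ab}\le a+b$ moves the terms in $\beta$ out of the square root.
\end{proof}

\section{Error decay analysis in three sensing models}\label{sec:decay}

We consider three quantizers, each with a signal set $\cl S$. All three satisfy \eqref{eq:q}.
\begin{itemize}
\item[\textbf{A.}] \emph{One-bit, no dither:} $q_j=\sqrt{\pi/2}\,\sign$, with $\delta=\sqrt{2\pi}$ and $\cl S=\{x\in\cl K:\|x\|=1\}$.
\item[\textbf{B.}] \emph{Rounding to the nearest multiple of $\delta$, no dither:} $q_j(t)=\cl Q(t+\delta/2)$, with $\cl S=\{x\in\cl K:2\delta\le\|x\|\le1\}$.
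\item[\textbf{C.}] \emph{Dithered uniform quantizer:} $q_j(t)=\cl Q(t+\xi_j)$, with $\cl S=\cl K\cap\Bn$. Either $\xi$ is uniform on $[0,\delta]^m$ and independent of $g$, as in \cite{XJ}, or $\xi$ lists the numbers $0,\delta/m,\dots,(m-1)\delta/m$ in a fixed order.
\end{itemize}
In model A, we run \eqref{eq:iter} with $\cl P=\cl P^\circ_{\cl K}$ from any $x^{(0)}\in\cl S$. In models B and C, we take $\cl P=\cl P_{\cl K}$ and $x^{(0)}=0$, so that $x^{(1)}$ is the PBP estimate.

\begin{theorem}[Error decay]\label{thm:rec}
Let $\Omega\subset G$ be any set of size $m$. Let $\cl K$ be a closed cone such that $\cl K^{+12}$ has spectral dimension at most $d$, and let $L$ and $\epsilon=dL^{13}/m$ be as in \eqref{eq:par}. Let $\nu\ge0$ and assume that $(1+\delta)(\epsilon+\nu L^{3/2})\le c$.

In each of the models A, B and C, the following holds with probability at least $1-2/n$. Let $x\in\cl S$, and let $y$ differ from $\Amap(x)$ in at most $\nu m$ entries, by at most $\delta$ in each. Then the iterates \eqref{eq:iter} satisfy
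\[
\|x^{(t)}-x\|\ \le\ 2\cdot4^{-t}+C\delta\Big(\frac{dL^{13}}m+\nu L^{3/2}\Big)\qquad\text{for all }t\ge0 .
\]
\end{theorem}

Without bit errors, Prop.~\ref{prop:dim}(i) gives the final error $C\delta kL^{15}/m$ for $k$-sparse signals. In model A this is the bound announced in the Introduction, which is trivial when the condition on $\epsilon$ fails. It matches the lower bound $k/m$ up to the logarithmic factor.

If the signal is multiplied by random signs $D$ before the convolution, we apply the theorem to the cone $D\cl K$. For unions of subspaces and low-rank matrices, Prop.~\ref{prop:dim}(ii) then gives the error $C\delta sL^{18}/m$ with probability at least $1-3/n$.

\begin{proof}
Let $x\in\cl S$. We call $z\in\cl K$ \emph{admissible} in the following cases: in model A, if $\|z\|=1$; in model B, if $z=0$ or $\|z-x\|\le\|x\|/2$; in model C, if $\|z\|\le2$. Write $h=z-x$ and $\rho=\|h\|$. We claim that, for admissible $z$,
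\begin{equation}\label{eq:three}
\|\Bmap(z)-\Bmap(x)-h\|\le\frac\rho{32}+\frac{C\delta L}m,\qquad\kappa(x,z)\lesssim\rho+\frac{\delta L}m,\qquad\beta(x)+\beta(z)\lesssim\frac{\delta L}m .
\end{equation}
Note that $\eta\le\delta/(4m)$, since $m\le n$.

\emph{Model A.} On unit vectors, $\Bmap(x)=x$ and $\beta(x)\le2\eta$. The signs of $\scp\varphi x$ and $\scp\varphi z$ differ with probability $\arccos\scp xz/\pi\le\rho/2$. This proves \eqref{eq:three}.

\emph{Model B.} All $q_j$ equal one function $q$, with jumps on $\delta(\mathbb Z+\frac12)$. A centered Gaussian variable falls within $\eta$ of a jump with probability at most $8\eta/\delta$. To see this, compare each such interval with the adjacent interval of length $\delta/4$ on the side of the origin, where the density is larger. Hence $\beta\le8\eta$ everywhere.

The derivative of the smoothed quantizer $\tilde q$ is at most $\delta/\eta$, and it vanishes at distance more than $\eta$ from the jumps. Let $x_u=x+uh$ and $\sigma=\|x_u\|$, and let $p_\sigma$ be the density of $\cl N(0,\sigma^2)$. Conditionally on $\scp\varphi{x_u}=t$, the mean of $|\scp\varphi h|$ is at most $\rho(1+|t|/\sigma)$. Since $(1+|t|/\sigma)p_\sigma(t)\lesssim p_{2\sigma}(t)$,
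\[
\kappa(x,z)\le\beta(x)+\beta(z)+\int_0^1\E\,\tilde q'(\scp\varphi{x_u})\,|\scp\varphi h|\,du\ \lesssim\ \eta+\rho .
\]
Finally, the Fourier series $q(t)=t+\delta\sum_{l\ge1}\frac{(-1)^l}{\pi l}\sin(2\pi lt/\delta)$ gives, for $x\neq0$,
\[
\Bmap(x)-x=2x\sum_{l\ge1}(-1)^le^{-2\pi^2l^2\|x\|^2/\delta^2}.
\]
For $\|x\|\ge\delta$, this vector has norm at most $10^{-6}\|x\|$, and its Jacobian has norm at most $10^{-6}$. The first bound settles the case $z=0$, because $\Bmap(0)=0$. The second settles the case $\|z-x\|\le\|x\|/2$, because all points between $x$ and $z$ then have norm at least $\delta$.

\emph{Model C.} For $t\ge t'$, the difference $\bar q(t)-\bar q(t')$ equals $\delta/m$ times the number of pairs $(j,l)\in\Omega\times\mathbb Z$ with $\delta l-\xi_j\in(t',t]$. We have
\begin{equation}\label{eq:disc}
|\bar q(t)-\bar q(t')-(t-t')|\le\frac{|t-t'|}{32}+\frac{C\delta L}m\qquad\text{for all }t,t' .
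\end{equation}
This is immediate for the ramp. For the random dither it holds with probability at least $1-1/n$, by Chernoff's bound for the arcs of $\R/\delta\mathbb Z$ with endpoints in $\frac\delta m\mathbb Z$. There are at most $m^2$ such arcs, and rounding the endpoints changes the length of an arc by at most $2\delta/m$. We fix $\xi$ satisfying \eqref{eq:disc}. Then \eqref{eq:three} follows by taking expectations, since $\E\scp\varphi h\varphi=h$ and $\E|\scp\varphi h\scp\varphi v|\le\rho\|v\|$.

\emph{Contraction.} Insert \eqref{eq:three} into Prop.~\ref{prop:lpd}. The right side of that proposition becomes $\lesssim\sqrt\epsilon\,\rho+\sqrt{\epsilon\delta\rho}+\epsilon\delta$. For small $c$, this is at most $\rho/32+C\delta\epsilon$. Hence, for all $x\in\cl S$ and all admissible $z$,
\begin{equation}\label{eq:raic}
\sup_{v\in\cl K^{+2}\cap\Bn}\big\langle z-x-\tfrac1m\Phi^\top(\Amap(z)-\Amap(x)),\,v\big\rangle\le\frac{\|z-x\|}{16}+C\delta\epsilon .
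\end{equation}
For the same vectors $v$, Lemma~\ref{lem:spread} gives $\frac1m|\scp{y-\Amap(x)}{\Phi v}|\le\delta\nu T+C\delta\epsilon$. By Lemma~\ref{lem:proj}, whenever $x^{(t)}$ is admissible,
\[
\|x^{(t+1)}-x\|\le\tfrac14\|x^{(t)}-x\|+C\delta(\epsilon+\nu L^{3/2}).
\]
For small $c$ the last term is at most $\min(\delta,1)/2$. By induction all iterates are admissible. In model A they are unit vectors. In model B the error after the first step never exceeds $\|x\|/4+\delta/2\le\|x\|/2$. In model C the error never exceeds $1$. Since $\|x^{(0)}-x\|\le2$, iterating the recursion proves the theorem.
\end{proof}

We finish with the largest distance between two signals that have the same observations, called the consistency width in \cite{XJ}. With random sampling, the extra logarithms disappear in the one-bit model.

\begin{corollary}[Consistency width]
(i) In models A and C, on the event of Theorem~\ref{thm:rec}, all $x,z\in\cl S$ with $\Amap(x)=\Amap(z)$ satisfy $\|x-z\|\lesssim\delta dL^{13}/m$.

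(ii) Let $m\le n/\log^{10}n$, and draw the $m$ sampling positions independently and uniformly from $G$, independently of $g$. With probability at least $1-2/n$, all $k$-sparse unit vectors $x,z$ with $\sign(\Phi x)=\sign(\Phi z)$ satisfy
\[
\|x-z\|\lesssim\frac km\log\frac{en}k .
\]
\end{corollary}
\begin{proof}
For (i), take $v=(z-x)/\|z-x\|$ in \eqref{eq:raic}.

For (ii), let $p(x,z)$ be the fraction of all $n$ positions at which $g*x$ and $g*z$ have different signs. Apply Theorem~\ref{thm:main} with $\Omega=G$ and $f_j(t_1,t_2)=\max(0,\min(1,nt_1,-nt_2))$. Then $S\le n\,p(x,z)$ and $\E S\ge n\|x-z\|/(2\pi)-2$. So with probability at least $1-1/n$, all $k$-sparse unit vectors satisfy
\[
\|x-z\|\lesssim p(x,z)+\frac{k\log^{10}n}n\le p(x,z)+\frac km .
\]
Fix such a $g$. By the Sauer--Shelah lemma on each support, $\sign(g*x)$ takes at most $\binom nk(en/k)^k\le(en/k)^{2k}$ values on $\Sigma^n_k$. Put $p_0=\frac{5k}m\log\frac{en}k$. Two patterns that differ on a fraction at least $p_0$ of the positions agree on the whole sample with probability at most $e^{-p_0m}$. A union bound over pairs shows that this occurs for some pair with probability at most $(en/k)^{-k}\le1/n$.
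\end{proof}

\section{Conclusion and perspectives}

A subsampled Gaussian convolution is built from $n$ random numbers and is applied with the fast Fourier transform. On sparse signals, it nevertheless obeys the same uniform, variance-sensitive deviation bound as a Gaussian matrix for bounded non-linear statistics, up to logarithmic factors. As a result, memoryless quantization of its measurements allows efficient recovery at the rate $k/m$ for any sampling pattern. The randomness of the filter takes over the role that the dither plays in \cite{XJ}.

Several questions remain. We have not optimized the logarithmic exponents, and we do not know which logarithms are necessary for a worst-case $\Omega$. Some assumption on the filter is needed in model A: for a $\pm1$ filter, the vectors $e_1$ and $e_1+e_2/2$ give the same signs. It would be interesting to treat the random-phase filters of \cite{Rom}. Finally, Theorem~\ref{thm:main} makes no monotonicity assumption, so it may be useful for other non-linear problems with convolutional measurements, such as phase retrieval.

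\appendix
\section{Bounds on the spectral dimension}\label{app:cover}

\begin{lemma}[Maurey]\label{lem:maurey}
Let $\cl U$ be the convex hull of $\pm a_1,\dots,\pm a_{2n}\in\mathbb C^n$, where $\|a_i\|_\infty\le1$. For every $\alpha>0$, the set $\cl U$ contains an $\alpha$-net in $\|\cdot\|_\infty$ of size at most $\exp(C\alpha^{-2}\log^2n)$.
\end{lemma}
\begin{proof}
For $\alpha\ge1$, take the net $\{0\}$. Otherwise, write $u\in\cl U$ as the mean of a random vector with values among the $\pm a_i$. By Hoeffding's inequality, the average of $p=\lceil C\alpha^{-2}\log n\rceil$ independent copies is within $\alpha$ of $u$ with positive probability. There are at most $(4n)^p$ such averages.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:dim}]
Let $\mathbb B_1^n$ be the unit $\ell_1$-ball. Apply Lemma~\ref{lem:maurey} to the Fourier transforms of the coordinate vectors. For all $b,\alpha>0$, the set $b\,\mathbb B^n_1$ then splits into at most $\exp(Cb^2\alpha^{-2}\log^2n)$ sets of $\fn\cdot$-diameter at most $\alpha$. Since $\Sigma^n_k\cap\Bn\subset\sqrt k\,\mathbb B^n_1$, this proves (i).

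For (ii), let $\cl M\subset\cl K\cap\Bn$ be a Euclidean $n^{-1/2}$-net with $\log|\cl M|\lesssim s\log n$. Let $\cl U\subset\R^n$ be the convex hull of the vectors $\pm\mathrm{Re}\,\chi$ and $\pm\mathrm{Im}\,\chi$. For $0\le i\le i_*:=\lceil\log_2n\rceil$, let $\cl U_i$ be a $2^{-i}$-net of $\cl U$ from Lemma~\ref{lem:maurey}, with $0$ added. By Hoeffding's inequality and a union bound, with probability at least $1-1/n$,
\[
\scp{Dx}{u'-u''}\lesssim2^{-i}\sqrt{s\log n}+\log n
\]
for all $x\in\cl M$, all $1\le i\le i_*$, and all $u'\in\cl U_i$ and $u''\in\cl U_{i-1}$ with $\|u'-u''\|_\infty\le3\cdot2^{-i}$.

Approximate a given $u\in\cl U$ by points $u_i\in\cl U_i$, choosing $u_i=0$ as long as $2^{-i}\ge\|u\|_\infty$. Since $\scp{Dx}{u-u_{i_*}}\le1$, summing over $i$ gives
\[
\scp{Dx}u\le C\sqrt{s\log n}\,\|u\|_\infty+C\log^2n,\qquad u\in\cl U .
\]
On the boundary of $\cl U$, the right side is the support function of the convex body $C\sqrt{s\log n}\,\mathbb B^n_1+C\log^2n\;\cl U^\circ$, where $\cl U^\circ$ is the polar of $\cl U$. So $Dx$ belongs to this body. We have $\fn\cdot\le\sqrt2$ on $\cl U^\circ$, and $\fn\cdot\le\sqrt n\,\|\cdot\|$ everywhere. Hence every point of $D\cl K\cap\Bn$ lies within $\fn\cdot$-distance $C_0\log^2n$ of $C\sqrt{s\log n}\,\mathbb B^n_1$.

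If $\alpha\ge4C_0\log^2n$, the first paragraph with $\alpha/2$ gives a partition of $D\cl K\cap\Bn$ into at most $\exp(Cs\alpha^{-2}\log^3n)$ sets of diameter at most $\alpha$. For smaller $\alpha$, use a Euclidean net of radius $\min(1,\alpha/(2\sqrt n))$. The logarithm of its size is at most $s\log(3+6\sqrt n/\alpha)\lesssim s\alpha^{-2}\log^5n$.
\end{proof}

\end{document}
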